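# The dual F-signature of Segre products and other toric rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dual F-signature is a numerical invariant that detects F-rational singularities. It is hard to compute, even for toric rings. For Segre products of polynomial rings it was known for two factors, while for three or more factors only an upper bound was available. We compute it for any number of factors and, more generally, for all Segre–Veronese rings and all rational normal scrolls. These values come from a formula for arbitrary pointed normal toric rings, which also determines the number of Frobenius surjections up to a bounded error.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be an F-finite Cohen–Macaulay local ring of characteristic $p>0$ and dimension $d$, with canonical module $\omega$. Throughout, $k$ is perfect and $q=p^e$. Graded rings are localized at the homogeneous maximal ideal. Sannai [San15] introduced the numbers
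$$b_e(R)=\max\{n \mid \text{there is a surjection } F^e_*\omega\twoheadrightarrow \omega^{\oplus n}\}$$
and the *dual F-signature* $s_{\rm dual}(R)=\limsup_e b_e(R)/q^d$. It is positive exactly when $R$ is F-rational, and it equals the F-signature when $R$ is Gorenstein. Building on work of Hochster and Yao [HY22], Smirnov and Tucker [ST24] proved that the limit exists and is a minimum of normalized relative Hilbert–Kunz multiplicities.

Few values are known for rings that are not Gorenstein. Sannai treated two-dimensional Veronese rings, Nakajima [Nak18] studied cyclic quotient surfaces, and Hashimoto [Has17] studied rings of invariants; see also [ST26]. Veronese subrings of polynomial rings were settled by Matsushita [Mat24] and by Bouça, Tolosa-Villarreal, and Vasconcellos [BTV24]. For a toric ring, [ST24] expresses $s_{\rm dual}$ as a minimum of volumes taken over all sets of monomial generators of $\omega$. The difficulty is to find the minimizing set. An example in the same paper shows that it need not be the full set.

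The F-signature of Segre products has long been understood (see [Sin05]), but their dual F-signature has not. Matsushita [Mat24] gave an upper bound for a Segre product of polynomial rings and proved that it is attained for two factors. The case of three or more factors was left open, and our first result settles it.

Let $B_n$ be the density of a sum of $n$ independent variables that are uniform on $[0,1)$. For integers $l\ge n\ge 1$, put
$$\Phi_{n,l}(y)=\sum_{i=n}^{l}\binom{i-1}{n-1}B_n(i-y).$$
This is an explicit piecewise polynomial function supported on $[0,l]$.

**Theorem A** (Corollary 5.4). *For $1\le j\le t$, let $S_j$ be a polynomial ring over $k$ in $n_j\geq 1$ variables and let $d_j\ge1$. Set $R=S_1^{(d_1)}\#\cdots\#S_t^{(d_t)}$ and $m=\max_j\lceil n_j/d_j\rceil$. Then, in every positive characteristic,*
$$s_{\rm dual}(R)=\prod_{j=1}^t\binom{md_j-1}{n_j-1}^{-1}\int_0^m\prod_{j=1}^t\Phi_{n_j,\,md_j}(d_jy)\,dy .$$

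For example, the cone over $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$ has dual F-signature $41/80$. The same method gives a closed formula for scrolls.

**Theorem B** (Corollary 5.6). *Let $R$ be the coordinate ring of the rational normal scroll $S(a_1,\dots,a_r)$, where $a_i\ge1$ and $D=\sum a_i\ge2$. Then*
$$s_{\rm dual}(R)=\frac{D}{D-1}\left(\frac12-\frac1{(r+1)!\,a_1\cdots a_r}\right).$$

Both statements follow from Theorem 5.2, which applies to every pointed normal toric ring. We group the torus-invariant prime divisors by their divisor classes, and this sorts the generators of $\omega$ into *types*. The theorem says that the minimum is attained on a union of types. It holds for each $e$ separately, so it determines $b_e(R)$ up to a bounded error. The rings in Theorems A and B have only one type. When there are several types, a finite minimum remains.

The mechanism is a symmetry principle that also applies to rings that are not toric.

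**Theorem C** (Theorem 3.2). *Suppose that no nonzero proper subspace of $\omega/\mathfrak m\omega$ is stable under all automorphisms of $R$. Then, for every parameter ideal $J$,*
$$s_{\rm dual}(R)=\frac{e_{HK}(J)-e_{HK}(J:\mathfrak m)}{\operatorname{type}R}.$$

Theorem C does not apply directly to Segre products in small characteristic, because symmetric powers are then reducible. We get around this by proving the required counting inequality with representations in characteristic zero.

### 1.1. Structure of the paper

Section 2 recalls the linear algebra description of $b_e(R)$ from [ST24]. Section 3 proves Theorem C and applies it to flag varieties. Section 4 contains the counting inequality. In Section 5 we prove the toric formula and deduce Theorems A and B. We finish with two questions.

## 2. Preliminaries

Let $V$ and $W$ be finite-dimensional vector spaces. For subspaces $H\subseteq\operatorname{Hom}(V,W)$ and $U\subseteq V$, write $H(U)=\sum_{h\in H}h(U)$. We use the following result over an arbitrary field.

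**Theorem 2.1** ([ST24, Appendix A]). *Assume $V\neq0$. Let $n$ be the largest integer for which there is an injection $V^{\oplus n}\to W$ with all components in $H$. Then*
$$0\le \min_{0\ne U\subseteq V}\frac{\dim H(U)}{\dim U}-n<(\dim V)^4 .$$

We apply it to $V=\operatorname{Hom}_R(\omega,k)$ and $W_e=\operatorname{Hom}_R(F^e_*\omega,k)$. The dimension of $V$ is the type of $R$. Every $h\in\operatorname{Hom}_R(F^e_*\omega,\omega)$ induces a map $h^*\colon V\to W_e$, and these maps form a $k$-vector space $H_e$. Set
$$r_e(U)=\dim H_e(U),\qquad \mu_e=\min_{0\neq U\subseteq V}\frac{r_e(U)}{\dim U}.$$

By Nakayama's lemma and duality, $(h_1,\dots,h_n)\colon F^e_*\omega\to\omega^{\oplus n}$ is surjective if and only if $(h_1^*,\dots,h_n^*)\colon V^{\oplus n}\to W_e$ is injective. Therefore
$$0\le\mu_e-b_e(R)<(\operatorname{type}R)^4. \tag{2.1}$$

We also use the following identity from [ST24, Section 4], which holds for every parameter ideal $J$:
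$$r_e(V)=\ell\big((J:\mathfrak m)^{[q]}/J^{[q]}\big). \tag{2.2}$$

## 3. The extremal subspace

A real-valued function $r$ on the subspaces of $V$ is *submodular* if $r(0)=0$ and
$$r(U+U')+r(U\cap U')\le r(U)+r(U')$$
for all subspaces $U,U'$. Every function of the form $U\mapsto\dim H(U)$ is submodular, because $H(U+U')=H(U)+H(U')$ and $H(U\cap U')\subseteq H(U)\cap H(U')$. Nonnegative linear combinations of such functions are submodular too.

The next lemma is the standard first step in constructing a Harder–Narasimhan filtration [HN75].

**Lemma 3.1.** *Let $V\ne0$, let $r$ be a submodular function taking finitely many values, and put $\mu=\min_{U\ne0}r(U)/\dim U$. There is a largest subspace $U_r$ with $r(U_r)=\mu\dim U_r$. It is nonzero, and it is stable under every semilinear bijection of $V$ that preserves $r$.*

*Proof.* The function $f(U)=r(U)-\mu\dim U$ is nonnegative and submodular. If $f(U)=f(U')=0$, then
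$$0\le f(U+U')\le -f(U\cap U')\le0.$$
So the zeros of $f$ are closed under sums, and there is a largest one. It is nonzero because the minimum $\mu$ is attained. A semilinear bijection preserving $r$ permutes the zeros of $f$, so it fixes the largest. ∎

Let $g$ be a ring automorphism of $R$. The canonical module is unique up to isomorphism, so there is an additive bijection $\gamma\colon\omega\to\omega$ with $\gamma(ax)=g(a)\gamma(x)$. This $\gamma$ is unique up to a unit of $R$. Thus $\operatorname{Aut}(R)$ acts on the set of subspaces of $\omega/\mathfrak m\omega$, and dually on the set of subspaces of $V$.

**Theorem 3.2.** *For every $e$, the minimum $\mu_e$ is attained on an $\operatorname{Aut}(R)$-stable subspace. If $V$ is the only nonzero stable subspace, then for every parameter ideal $J$,*
$$b_e(R)=\frac{\ell\big((J:\mathfrak m)^{[q]}/J^{[q]}\big)}{\operatorname{type}R}+O(1),\qquad s_{\rm dual}(R)=\frac{e_{HK}(J)-e_{HK}(J:\mathfrak m)}{\operatorname{type}R}.$$

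*Proof.* Take $g$ and $\gamma$ as above, and let $\bar g$ be the induced automorphism of $k$. The map $\gamma$ is also $g$-semilinear on $F^e_*\omega$. Hence $h\mapsto\gamma h\gamma^{-1}$ permutes $\operatorname{Hom}_R(F^e_*\omega,\omega)$.

The rule $\gamma\cdot\phi=\bar g\circ\phi\circ\gamma^{-1}$ defines semilinear bijections of $V$ and of $W_e$, and
$$(\gamma h\gamma^{-1})^*(\gamma\cdot\phi)=\gamma\cdot h^*(\phi).$$
It follows that $H_e(\gamma\cdot U)=\gamma\cdot H_e(U)$, so $r_e$ is invariant. Lemma 3.1 gives the first assertion.

If $V$ is the only nonzero stable subspace, then $\mu_e=r_e(V)/\dim V$. The two formulas now follow from (2.1) and (2.2). ∎

**Corollary 3.3.** *Let $k$ be algebraically closed and let $X=G/P$ be a flag variety of positive dimension, with $G$ semisimple and simply connected. Let $L$ be an ample line bundle on $X$ and put $R=\bigoplus_{m\geq0} H^0(X,L^m)$. Let $m_0$ be the least integer with $H^0(X,\omega_X\otimes L^{m_0})\neq0$. If this $G$-module is simple, then the formulas of Theorem 3.2 hold for $R$. In particular, they hold for a fixed root datum and weight when $p\gg0$.*

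*Proof.* The ring $R$ is Cohen–Macaulay, and multiplication of sections of globally generated line bundles on $X$ is surjective [BK05, Chapter 3]. We have $\omega=\bigoplus_mH^0(X,\omega_X\otimes L^m)$.

Since $X$ is homogeneous, $\omega_X\otimes L^{m_0}$ is globally generated. So $\omega$ is generated in degree $m_0$, and $\omega/\mathfrak m\omega=H^0(X,\omega_X\otimes L^{m_0})$. The group $G$ acts on $R$ and $\omega$, so Theorem 3.2 applies.

Finally, the induced module of highest weight $\lambda$ is simple if $\langle\lambda+\rho,\alpha^\vee\rangle\le p$ for all positive roots $\alpha$ [Jan03, II.5.6]. ∎

## 4. A weighted shadow inequality

Fix positive integers $n_1,\dots,n_t$. Put $\mathbf n=(n_1,\dots,n_t)$ and $N=\sum n_j$. Divide the $N$ coordinates into blocks of sizes $n_1,\dots,n_t$, and let $\pi\colon\mathbb R^N\to\mathbb R^t$ add up the coordinates in each block. All inequalities between vectors are coordinatewise.

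For $\kappa\in\mathbb Z^t$ with $\kappa\ge\mathbf n$, set
$$E(\kappa)=\{b\in\mathbb Z_{>0}^N\mid\pi(b)=\kappa\},\qquad \tau(\kappa)=|E(\kappa)|=\prod_{j=1}^t\binom{\kappa_j-1}{n_j-1}.$$
For a finite set $A$ of such vectors, put $E(A)=\bigcup_{\lambda\in A}E(\lambda)$ and
$${\downarrow}A=\{\kappa\in\mathbb Z^t\mid\mathbf n\le\kappa\le\lambda\text{ for some }\lambda\in A\}.$$

The *shadow* of a finite set $S\subset\mathbb Z_{>0}^N$ is
$$\partial S=\{b\in\mathbb Z^N_{>0}\mid b\le a\text{ for some }a\in S\}.$$
If $\pi(b)\le\lambda$, then raising entries of $b$ produces an element of $E(\lambda)$. Hence $\partial E(A)=E({\downarrow}A)$.

**Proposition 4.1.** *Let $T$ be a nonempty finite set of integer vectors $\lambda\ge\mathbf n$, and let $w\colon{\downarrow}T\to\mathbb R_{\ge0}$ be any function. Then*
$$\min_{\emptyset\ne S\subseteq E(T)}\frac1{|S|}\sum_{b\in\partial S}w(\pi(b))=\min_{\emptyset\neq A\subseteq T}\frac{\sum_{\kappa\in{\downarrow}A}\tau(\kappa)w(\kappa)}{\sum_{\lambda\in A}\tau(\lambda)}.$$

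When $T$ is a single vector, this is a form of the normalized matching property for products of chains; compare [HK73, Har74]. The proof below treats all vectors of $T$ at once.

*Proof.* Taking $S=E(A)$ shows that the left side is at most the right side.

For the converse, let $P=\mathbb C[y_1,\dots,y_N]$ and $\mathbf 1=(1,\dots,1)$. Let $P_\kappa$ be the span of the monomials $y^{b-\mathbf 1}$ with $b\in E(\kappa)$. Then $P=\bigoplus_{\kappa\geq\mathbf n} P_\kappa$, and
$$P_\kappa=\bigotimes_j\operatorname{Sym}^{\kappa_j-n_j}\mathbb C^{n_j}$$
is an irreducible representation of $G=\prod_j GL_{n_j}(\mathbb C)$. These representations are pairwise nonisomorphic, since their central characters differ.

Put $V'=\bigoplus_{\lambda\in T}P_\lambda$. Let $H_\kappa\subseteq\operatorname{Hom}(V',P_\kappa)$ consist of the maps that apply a differential operator with constant coefficients and then project to $P_\kappa$. Define
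$$r(U)=\sum_{\kappa\in{\downarrow}T}w(\kappa)\dim H_\kappa(U)\qquad(U\subseteq V').$$

This function is submodular and takes finitely many values. It is $G$-invariant, because each $H_\kappa$ is stable under conjugation by $G$. By Lemma 3.1, the ratio $r(U)/\dim U$ attains its minimum on a nonzero subrepresentation of $V'$. Every such subrepresentation has the form $\bigoplus_{\lambda\in A}P_\lambda$ with $\emptyset\ne A\subseteq T$.

Now let $U_S$ be the span of the monomials $y^{a-\mathbf 1}$ with $a\in S$. In characteristic zero, the derivatives of a monomial span the same space as its monomial divisors. So $H_\kappa(U_S)$ has the basis $\{y^{b-\mathbf 1}\mid b\in\partial S\cap E(\kappa)\}$, and
$$r(U_S)=\sum_{b\in\partial S}w(\pi(b)).$$
The minimizing subrepresentation is $U_{E(A)}$, which proves the remaining inequality. ∎

## 5. A formula for toric rings

Keep the notation of Section 4. Let $\Lambda\subseteq\mathbb Z^t$ be a subgroup that contains a vector with positive coordinates. Set
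$$M=\mathbb Z^N\cap\pi^{-1}(\Lambda),\qquad C=M_{\mathbb R}\cap\mathbb R_{\ge0}^N,\qquad R=k[C\cap M].$$

The lattice $M$ contains a vector with positive coordinates. So $C$ is a pointed cone spanning $M_{\mathbb R}$, and its interior consists of the vectors $u$ with all $u_i>0$. We write this condition as $u>0$. The ring $R$ is Cohen–Macaulay of dimension $d=\operatorname{rank}M$, and $\omega$ is spanned by the monomials $x^a$ with $a\in M$ and $a>0$ [BH98, Theorem 6.3.5].

Every pointed normal toric ring has such a presentation. Embed its lattice $M$ in $\mathbb Z^N$ by the primitive functionals of the facets of its cone. Put $i$ and $j$ in the same block when the difference of the corresponding unit vectors lies in $M$, that is, when the two divisors have the same class. Then take $\Lambda=\pi(M)$.

Let $T$ be the set of minimal elements of $\{\lambda\in\Lambda\mid\lambda\ge\mathbf n\}$. It is finite by Dickson's lemma. We call its elements the *types* of generators.

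**Lemma 5.1.** *The monomials $x^a$ with $a\in E(T)$ form a basis of $\omega/\mathfrak m\omega$.*

*Proof.* A monomial $x^a\in\omega$ lies in $\mathfrak m\omega$ if and only if there is $a'\in M$ with $a'>0$, $a'\le a$, and $a'\neq a$. If such an $a'$ exists, then $\pi(a')$ shows that $\pi(a)$ is not minimal.

Conversely, suppose that $\lambda'\in\Lambda$ satisfies $\mathbf n\le\lambda'\le\pi(a)$ and $\lambda'\neq\pi(a)$. Lowering entries of $a$ within each block gives an $a'\in E(\lambda')$ with $a'\le a$, and $E(\lambda')\subseteq M$. ∎

For $\kappa\in\mathbb Z^t$, define
$$w_q(\kappa)=\#\{z\in\{0,\dots,q-1\}^N\mid\pi(z)\in q\kappa+\Lambda\},\qquad w_\infty(\kappa)=\int_{\Lambda_{\mathbb R}}\prod_{j=1}^tB_{n_j}(\kappa_j-y_j)\,dy.$$
The measure $dy$ is normalized so that $\Lambda$ has covolume one.

**Theorem 5.2.** *For every prime $p$ and every $e\ge1$,*
$$0\le\min_{\emptyset\ne A\subseteq T}\frac{\sum_{\kappa\in{\downarrow}A}\tau(\kappa)w_q(\kappa)}{\sum_{\lambda\in A}\tau(\lambda)}-b_e(R)<(\operatorname{type}R)^4 .$$
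*Consequently,*
$$s_{\rm dual}(R)=\min_{\emptyset\ne A\subseteq T}\frac{\sum_{\kappa\in{\downarrow}A}\tau(\kappa)w_\infty(\kappa)}{\sum_{\lambda\in A}\tau(\lambda)}.$$

*Proof.* Steps 1 and 2 give a version, for each fixed $e$, of the reduction to monomial quotients in [ST24, Section 6].

**Step 1: the maps.** Identify $F^e_*\omega$ with the span of the $x^u$, where $u\in\frac1qM$ and $u>0$. For $v\in C\cap\frac1qM$, define $h_v\colon F^e_*\omega\to\omega$ by
$$h_v(x^u)=\begin{cases}x^{u+v}&\text{if }u+v\in M,\\0&\text{otherwise.}\end{cases}$$
We claim that these maps span $\operatorname{Hom}_R(F^e_*\omega,\omega)$ before localization.

This module is graded by $\frac1qM$. The module $F^e_*\omega$ is a direct sum of torsion-free modules of rank one, indexed by the cosets of $M$. A nonzero homogeneous map of degree $v$ is therefore a scalar multiple of the displayed rule, and $u+v>0$ for every $u>0$ in the coset $-v+M$.

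It remains to see that $v\in C$. Let $f\colon M\to\mathbb Z$ be the primitive functional of a facet of $C$. Choose $u\in -v+M$ with $0<f(u)\le1$. After adding a large lattice vector from the relative interior of the facet, we may assume that $u>0$. Then $f(u+v)\ge1$, so $f(v)\ge0$. This proves the claim. Since Hom commutes with localization, the maps $h_v^*$ span $H_e$.

**Step 2: reduction to monomials.** Write $u^*$ for the functional that takes the coefficient of $x^u$. By Lemma 5.1, the $a^*$ with $a\in E(T)$ form a basis of $V$. Moreover,
$$h_v^*(a^*)=\begin{cases}(a-v)^*&\text{if }a-v>0,\\0&\text{otherwise.}\end{cases}$$
So if $V_S$ is the span of the $a^*$ with $a\in S$, then
$$r_e(V_S)=\#\{u\in\tfrac1qM\mid u>0\text{ and }u\le a\text{ for some }a\in S\}. \tag{5.1}$$

Order $\frac1qM$ lexicographically. Let $U\subseteq V$ be a nonzero subspace, and let $S$ be the set of leading exponents of its elements. Then $|S|=\dim U$. If $\phi\in U$ has leading exponent $a$ and $a-v>0$, then $h_v^*(\phi)$ has leading exponent $a-v$. Hence $r_e(U)\ge r_e(V_S)$, and $\mu_e$ is the minimum of $r_e(V_S)/|S|$ over nonempty $S\subseteq E(T)$.

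**Step 3: counting.** Let $\lceil u\rceil$ denote the coordinatewise ceiling. A point $u\in\frac1qM$ is counted in (5.1) exactly when $\lceil u\rceil\in\partial S$.

Fix $b\in E(\kappa)$. The points of $\frac1q\mathbb Z^N$ with ceiling $b$ are the points $b-z/q$ with $z\in\{0,\dots,q-1\}^N$. Such a point lies in $\frac1qM$ if and only if $q\kappa-\pi(z)\in\Lambda$. So there are $w_q(\kappa)$ of them in $\frac1qM$, and
$$r_e(V_S)=\sum_{b\in\partial S}w_q(\pi(b)).$$
Apply Proposition 4.1 with $w=w_q$. Together with (2.1), this proves the first assertion.

**Step 4: the limit.** By Step 3, $w_q(\kappa)$ counts the points of $\frac1qM$ in the bounded convex set $M_{\mathbb R}\cap(b+(-1,0]^N)$. So $w_q(\kappa)/q^d$ tends to the volume of this set, normalized by $M$.

We compute the volume by integrating along $\pi$, using the exact sequence
$$0\to\mathbb Z^N\cap\ker\pi\to M\to\Lambda\to0.$$
Up to translation and sign, the fiber over $y\in\Lambda_{\mathbb R}$ is
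$$\prod_j\Big\{z\in[0,1)^{n_j}\ \Big|\ \sum_i z_i=\kappa_j-y_j\Big\}.$$
Its normalized volume is $\prod_jB_{n_j}(\kappa_j-y_j)$. Thus $w_q(\kappa)/q^d\to w_\infty(\kappa)$. There are only finitely many sets $A$, so the second assertion follows from the first. ∎

**Corollary 5.3.** *If $T=\{\lambda\}$, then*
$$s_{\rm dual}(R)=\frac1{\tau(\lambda)}\int_{\Lambda_{\mathbb R}}\prod_{j=1}^t\Phi_{n_j,\lambda_j}(y_j)\,dy .$$
*Moreover, the formulas of Theorem 3.2 hold for $R$ in every positive characteristic.*

*Proof.* The only choice in Theorem 5.2 is $A=T$. The set ${\downarrow}T$ is a box, so the sum over $\kappa$ factors inside the integral. The proof of Theorem 5.2 also shows that $\mu_e=r_e(V)/\dim V$, and we conclude by (2.1) and (2.2). ∎

### 5.1. Segre–Veronese rings

**Corollary 5.4.** *Theorem A holds.*

*Proof.* The ring $S_1^{(d_1)}\#\cdots\#S_t^{(d_t)}$ corresponds to $\Lambda=\mathbb Z\cdot(d_1,\dots,d_t)$. The only type is $(md_1,\dots,md_t)$. Apply Corollary 5.3. ∎

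For $t=1$, the integral equals $\frac1{d_1}\binom{md_1}{n_1}$. We obtain $s_{\rm dual}=\lceil n_1/d_1\rceil/n_1$, which is the known value for Veronese rings [Mat24, BTV24].

**Example 5.5.** The functions needed for factors $\mathbb P^1$ and $\mathbb P^2$ are as follows.

| | $[0,1]$ | $[1,2]$ | $[2,3]$ |
|---|---|---|---|
| $\Phi_{2,3}(y)$ | $y$ | $y$ | $2(3-y)$ |
| $\Phi_{3,3}(y)$ | $y^2/2$ | $\frac34-(y-\frac32)^2$ | $(3-y)^2/2$ |

For the Segre cone over $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$,
$$s_{\rm dual}=\frac14\int_0^3\Phi_{2,3}^2\,\Phi_{3,3}\,dy=\frac14\Big(\frac1{10}+\frac{31}{20}+\frac25\Big)=\frac{41}{80}.$$
For the Segre cone over $\mathbb P^1\times\mathbb P^2\times\mathbb P^2$,
$$s_{\rm dual}=\frac12\int_0^3\Phi_{2,3}\,\Phi_{3,3}^2\,dy=\frac12\Big(\frac1{24}+\frac{27}{40}+\frac1{12}\Big)=\frac25.$$

### 5.2. Rational normal scrolls

**Corollary 5.6.** *Theorem B holds.*

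*Proof.* The coordinate ring of the scroll is spanned by the monomials $x^\alpha y^\beta z_1^{c_1}\cdots z_r^{c_r}$ with $\alpha+\beta=\sum a_ic_i$. It corresponds to
$$\mathbf n=(2,1,\dots,1),\qquad \Lambda=\Big\{\Big(\sum a_ic_i,\,c_1,\dots,c_r\Big)\ \Big|\ c\in\mathbb Z^r\Big\}.$$
Since $D\ge2$, the only type is $\lambda=(D,1,\dots,1)$, and $\tau(\lambda)=D-1$.

The function $\Phi_{1,1}$ is the indicator function of $(0,1]$. The function $\Phi_{2,D}$ is linear between consecutive integers. It takes the value $i$ at each integer $0\le i\le D-1$ and vanishes at $D$. Hence, on $[0,D]$,
$$\Phi_{2,D}(y)=y-D\,(y-D+1)_+ .$$

Apply Corollary 5.3, and substitute $c_i\mapsto1-c_i$ in the second term. This gives
$$(D-1)\,s_{\rm dual}(R)=\frac D2-D\int_{[0,1]^r}\Big(1-\sum a_ic_i\Big)_+dc .$$
Because $a_i\ge1$, the simplex $\{c\ge0\mid\sum a_ic_i\le1\}$ lies in the unit cube. The last integral is therefore $1/\big((r+1)!\,a_1\cdots a_r\big)$. ∎

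For $r=1$, we recover Sannai's value $1/2$ for two-dimensional Veronese rings. For $S(1,1)$, we recover the F-signature $2/3$ of the three-dimensional quadric cone.

## 6. Some open questions

For toric rings with one type, no assumption on the characteristic is needed. Our argument for flag varieties does need one.

**Question 6.1.** Does the conclusion of Corollary 3.3 hold when $H^0(X,\omega_X\otimes L^{m_0})$ is not a simple $G$-module?

Theorem 5.2 leaves a bounded error, which comes entirely from Theorem 2.1.

**Question 6.2.** For which Segre–Veronese rings is $b_e(R)=\lfloor\mu_e\rfloor$ for all large $e$?
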